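\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname*{E}}
\newcommand{\CDF}{\mathrm{CDF}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\low}{\textup{\textsc{low}}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\Main}{\textup{\textsf{Estimate-mass}}}
\newcommand{\Wait}{\textup{\textsf{Wait-for-heads}}}
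\newcommand{\Search}{\textup{\textsf{Search-$\alpha$}}}
\newcommand{\Ratio}{\textup{\textsf{Estimate-ratio}}}

\title{A short proof of optimal mass estimation\\ in the conditional sampling model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adar, Fischer and Levi (2025) proved that conditional samples from a distribution over $N$ elements allow a $(1\pm\eps)$-factor estimation of the mass of a given element, at a cost of $O(\log\log N)+\tilde O(1/(\eps^2c)+1/\eps^5)$ samples. Here $c$ bounds the total mass of the lightest elements, for which the estimator may give up.

We give a short, self-contained proof of their theorem. It rests on an exact identity that expresses the mass of an element through the biases of two coins, each tossed using at most two samples. The rest of the proof consists of an ordinary binary search, union bounds and Chebyshev's inequality.

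The proof also gives a better bound, $\ceil{\log_2\log_2 N}+O(1/(\eps^2c))$, whose second term is optimal.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A distribution testing algorithm has to deduce information about an unknown distribution $\mu$ over $\{1,\ldots,N\}$ from few samples. With ordinary samples, even the basic tasks have a cost that is polynomial in $N$. The \emph{conditional sampling model} of Chakraborty, Fischer, Goldhirsh and Matsliah~\cite{CFGM16} and of Canonne, Ron and Servedio~\cite{CRS15} lets the algorithm restrict every sample to a set of its choice, which often reduces the cost dramatically.

Many algorithms in this model are built on a subroutine that receives an element $x$ and approximates $\mu(x)$ multiplicatively. The implementations in \cite{CFGM16,CRS15} use $\mathrm{poly}(\log N,1/\eps)$ samples. Adar, Fischer and Levi~\cite{AFL25} reduced the dependency on $N$ to $O(\log\log N)$, showed that this is tight, and derived improved algorithms for equivalence testing, distance estimation and histogram learning.

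Their proof takes five sections and a technical appendix. Much of it is spent on keeping the elements that are heavier than $x$ out of a random reference set, and on a binary search that recovers from wrong answers. In this paper we show that both can be dispensed with.

\subsection{Summary of our results}

\paragraph{Table of results} The table compares the sample complexities for a worst-case $x$, and in expectation for an $x$ drawn from $\mu$. Throughout, $\log$ is the binary logarithm.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
Input & \cite{AFL25} & This paper\\
\hline
all $x$ & $O(\log\log N)+\tilde O\big(\frac1{\eps^2c}+\frac1{\eps^5}\big)$ & $\ceil{\log\log N}+O\big(\frac1{\eps^2c}\big)$\\
\hline
$x\sim\mu$ & $O(\log\log N)+\frac1{\eps^4}\,\mathrm{polylog}\big(\frac1c,\frac1\eps\big)$ & $\ceil{\log\log N}+O\big(\frac1{\eps^2}\log\frac2c\big)$\\
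\hline
\end{tabular}
\end{center}

\paragraph{Mass estimation} Both rows follow from a bound for every individual element.

\begin{theorem}[Informal statement of Theorem~\ref{th:main}]
There is an algorithm that estimates $\mu(x)$ within a $(1\pm\eps)$-factor with probability $2/3$, for every $x$ outside a set of mass less than $c$. Its expected sample complexity is $\ceil{\log\log N}+O(1/(\eps^2(W_x+c)))$, where $W_x$ is the total mass of the elements whose mass is at most $2\mu(x)$.
\end{theorem}

This implies the main theorem of \cite{AFL25} (Theorem~4.1 there) in its full, element-dependent form; see Corollary~\ref{cor:afl}. Our proof uses no result of that paper.

\paragraph{Tightness} A standard coin-testing argument shows that the second term cannot be improved (Theorem~\ref{th:lbnd}). Tightness of the first term, up to a constant factor, is due to \cite{AFL25}. We do not reprove the lower bounds or the applications of that paper.

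\subsection{Related work}

The closest work is \cite{AFL25}, which contains the only other proof of the theorem that we know of. From it we take the formulation of the task and the three-phase layout: obtain a reference mass, search for a filtering density $\alpha$, and estimate a ratio at that density. Earlier, the equivalence tester of Falahatgar, Jafarpour, Orlitsky, Pichapati and Suresh~\cite{FJOPS15} compared an element with a random set whose density is found by binary search. Both works filter out the heavy elements using pairwise comparisons.

Random sets of a varying density are also used for support size estimation~\cite{RT16,ACK15} and for non-adaptive equivalence testing, most recently by Kamath~\cite{Kam26}. In the weaker prefix conditional model, Adar~\cite{Adar26} shows that mass estimation costs $\Theta(\log^2N/\eps^2)$ samples.

Our ingredients have classical relatives. A binary search over the exponent of a sampling probability, with a single random trial per step, goes back to Willard~\cite{Wil86}; see \cite{FJOPS16} for related searches in group testing. The conditioning step in Lemma~\ref{lem:identity} is the discrete form of Mecke's formula~\cite{Mec67}. Writing an unknown ratio as a quotient of two success probabilities is the idea behind Bennett's acceptance ratio method~\cite{Ben76}. What we contribute is the pair of coins in Definition~\ref{def:coins}, together with the identity and the bounds that they satisfy (Lemmas~\ref{lem:identity} and~\ref{lem:bounds}).

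\section{Overview}
\label{sec:overview}

\subsection{Technical overview}

Let $A$ contain every element with probability $\alpha$, independently. The first coin draws a sample conditioned on $A\cup\{x\}$ and asks whether it belongs to $A$. The second coin draws $y\sim\mu$, then draws a sample conditioned on $A\cup\{x,y\}$ and asks whether it equals $x$. Let $g(\alpha)$ and $h(\alpha)$ be their biases. Splitting the first experiment according to the element drawn shows that
\[
    \mu(x)=\alpha\cdot\frac{h(\alpha)}{g(\alpha)}\qquad\text{for every }0<\alpha\le1.
\]
There is no error term, whatever the masses of the elements of $A$ are. It remains to find an $\alpha$ for which neither bias is too small.

The bias $s=h(0)$ is at least $W_x/3$, and we get an adequate idea of its magnitude by waiting for the first heads. The right density is $\gamma=\mu(x)/s$: if $\alpha=\Theta(\gamma)$, then $g(\alpha)=\Omega(1)$ and $h(\alpha)=\Omega(s)$, so $O(1/(\eps^2s))$ tosses suffice to estimate both.

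The first coin also tells us where $\gamma$ is. It shows heads with probability at most $\alpha/\gamma$, and tails with probability at most $\gamma/\alpha$. Hence, over the densities $\alpha=2^{-k}$, the probability of a wrong indication decays geometrically with the distance from $\gamma$. One union bound covers all densities that are far from $\gamma$, so a binary search can simply trust every toss.

\subsection{Organization of the paper}

Section~\ref{sec:prelims} defines the task and the coins. Section~\ref{sec:algorithm} states the main theorem and derives it from three lemmas, one for each phase. Section~\ref{sec:coins} analyzes the coins, and Sections~\ref{sec:reference}--\ref{sec:ratio} prove the three lemmas. Section~\ref{sec:lbnd}, which the main proof does not use, contains the lower bound.

\section{Preliminaries}
\label{sec:prelims}

\subsection{The oracle and the task}

Let $\mu$ be a distribution over $\Omega=\{1,\ldots,N\}$, where $N\ge2$, and let $\eps,c\in(0,1)$. We write $(1\pm\eps)p$ for the interval $[(1-\eps)p,(1+\eps)p]$.

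\begin{definition}[Conditional sampling oracle]
Given a set $S\subseteq\Omega$ with $\mu(S)>0$, the oracle returns each $z\in S$ with probability $\mu(z)/\mu(S)$, independently of all earlier calls. Every call counts as one sample.
\end{definition}

\begin{definition}[The $(\eps,c)$-estimation task \cite{AFL25}]
\label{def:task}
Let $\CDF_\mu(x)=\mu(\{y:\mu(y)\le\mu(x)\})$. Given $x\in\Omega$, the algorithm outputs a number or the symbol \low. With probability at least $2/3$, the output has to be:
\begin{itemize}[nosep]
    \item \low, if $\CDF_\mu(x)=0$ (equivalently, if $\mu(x)=0$).
    \item \low{} or a number in $(1\pm\eps)\mu(x)$, if $0<\CDF_\mu(x)<c$.
    \item A number in $(1\pm\eps)\mu(x)$, if $\CDF_\mu(x)\ge c$.
\end{itemize}
\end{definition}

\subsection{Paper-specific notations}

From now on $x$ is fixed. Let $W_x=\mu(\{y:\mu(y)\le2\mu(x)\})$, and note that $W_x\ge\CDF_\mu(x)$.

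\begin{definition}[The two coins]
\label{def:coins}
Let $0\le\alpha\le1$. Every toss starts by drawing a fresh set $A$ that contains each element of $\Omega$, \emph{including $x$}, with probability $\alpha$, independently.
\begin{itemize}[nosep]
    \item Coin $G_\alpha$: draw $z$ conditioned on $A\cup\{x\}$. The result is heads if $z\in A$.
    \item Coin $H_\alpha$: draw $y\sim\mu$, and then $z$ conditioned on $A\cup\{x,y\}$. The result is heads if $z=x$.
\end{itemize}
Their probabilities of heads are denoted by $g(\alpha)$ and $h(\alpha)$, respectively.
\end{definition}

A toss of $G_\alpha$ costs one sample, and a toss of $H_\alpha$ costs two. We only use $G_\alpha$ when $\mu(x)>0$.

\begin{definition}[The reference mass $s$ and the goal density $\gamma$]
Let
\[
    s=h(0)=\sum_{y:\mu(y)>0}\mu(y)\cdot\frac{\mu(x)}{\mu(\{x,y\})}.
\]
If $\mu(x)>0$, then let $\gamma=\mu(x)/s$.
\end{definition}

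\begin{observation}
\label{obs:s}
$W_x/3\le s\le1$. If $\mu(x)>0$, then also $1/N\le\gamma\le1$.
\end{observation}
\begin{proof}
The value $s$ is a probability, and every $y$ with $\mu(y)\le2\mu(x)$ contributes at least $\mu(y)/3$ to it. Every term of the sum is at most $\mu(x)$, with equality for $y=x$, so $\mu(x)\le s\le N\mu(x)$.
\end{proof}

\section{Our algorithm}
\label{sec:algorithm}

\begin{theorem}
\label{th:main}
Algorithm~\ref{alg:main} solves the $(\eps,c)$-estimation task. For every $x\in\Omega$, its expected sample complexity is at most
\[
    \ceil{\log\log N}+O\left(\frac1{\eps^2(W_x+c)}\right),
\]
and no execution draws more than $\ceil{\log\log N}+O(1/(\eps^2c))$ samples.
\end{theorem}

The bound of \cite{AFL25} is stated using a weight $w_x$, which is $\mu(x)$ plus the expected mass of a certain random subset of $\{y\ne x:\mu(y)\le1.2\mu(x)\}$. All that we need to know about it is that $w_x\le W_x$.

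\begin{corollary}[The main theorem of \cite{AFL25}]
\label{cor:afl}
For $\eps<\frac1{10}$ and $c<\frac1{16}$, the $(\eps,c)$-estimation task can be solved with an expected sample complexity, for every $x\in\Omega$, of
\[
    O(\log\log N)+O\left(\log\frac1{\eps c}\cdot\left(\frac1{\eps^2(w_x+c)}+\frac{\log^5\eps^{-1}}{\eps^4(w_x+\eps/\log\eps^{-1})}\right)\right).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:main} and use $1/(W_x+c)\le1/(w_x+c)$.
\end{proof}

\begin{corollary}
If $x$ is drawn from $\mu$, then the expected sample complexity of Algorithm~\ref{alg:main} is at most $\ceil{\log\log N}+O(\eps^{-2}\log(2/c))$.
\end{corollary}
\begin{proof}
For $0\le u\le1$, the set $\{x:\CDF_\mu(x)\le u\}$ has mass at most $u$, as can be seen by considering its heaviest element. Thus $W_x\ge\CDF_\mu(x)$ stochastically dominates a uniform variable in $[0,1]$, and $\E_{x\sim\mu}\big[\frac1{W_x+c}\big]\le\int_0^1\frac{du}{u+c}=\ln(1+1/c)$.
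\end{proof}

The algorithm calls three procedures, once each. The first (Section~\ref{sec:reference}) decides whether to give up, and otherwise determines how many tosses are needed later.

\begin{lemma}[\Wait]
\label{lem:wait}
Algorithm~\ref{alg:wait} tosses $H_0$ a random number $T$ of times, and returns either $T$ or \low. It has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
    \item If $\mu(x)=0$, then it always returns \low.
    \item If $W_x\ge c$, then it returns \low{} with probability at most $1/12$.
    \item If $\mu(x)>0$, then it returns a number smaller than $1/(16s)$ with probability at most $1/16$.
    \item $T\le10/c$ always holds, and $\E[T]\le13/(W_x+c)$.
\end{enumerate}
\end{lemma}

The second (Section~\ref{sec:search}) finds the goal density up to a constant factor.

\begin{lemma}[\Search]
\label{lem:search}
Assume that $\mu(x)>0$. Algorithm~\ref{alg:search} draws at most $\ceil{\log\log N}$ samples and returns $\alpha\in(0,1]$. With probability at least $7/8$, $\alpha\in[\gamma/32,64\gamma]$.
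\end{lemma}

The third (Section~\ref{sec:ratio}) produces the estimation.

\begin{lemma}[\Ratio]
\label{lem:ratio}
Assume that $\mu(x)>0$. Given $t\ge1$ and $\alpha\in(0,1]$, Algorithm~\ref{alg:ratio} draws $O(t/\eps^2)$ samples. If $t\ge1/(16s)$ and $\alpha\in[\gamma/32,64\gamma]$, then with probability at least $15/16$ its output is in $(1\pm\eps)\mu(x)$.
\end{lemma}

\begin{algo}[$\Main(\mu,c,\eps;x)$]\label{alg:main}\leavevmode
\begin{enumerate}[nosep]
    \item Let $t\gets\Wait(\mu,c;x)$. If $t=\low$, then return \low.
    \item Let $\alpha\gets\Search(\mu;x)$.
    \item Return $\Ratio(\mu,\eps;x,t,\alpha)$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By the three lemmas, every execution draws at most $2T+\ceil{\log\log N}+O(T/\eps^2)$ samples. Both complexity bounds now follow from Lemma~\ref{lem:wait}(d).

If $\mu(x)=0$, then the output is \low{} by Lemma~\ref{lem:wait}(a). Otherwise, consider three bad events:
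\begin{itemize}[nosep]
    \item Step 1 obtains a number $t<1/(16s)$.
    \item Step 2 obtains $\alpha\notin[\gamma/32,64\gamma]$.
    \item Step 3 is reached without either of the above, and its output is not in $(1\pm\eps)\mu(x)$.
\end{itemize}
Every step uses fresh randomness, so their total probability is at most $\frac1{16}+\frac18+\frac1{16}=\frac14$. If none of them occurs, then either Step 1 returns \low{} or the output is in $(1\pm\eps)\mu(x)$. This settles the second case of Definition~\ref{def:task}. In the third case $W_x\ge\CDF_\mu(x)\ge c$, so by Lemma~\ref{lem:wait}(b) the output is in $(1\pm\eps)\mu(x)$ with probability at least $1-\frac14-\frac1{12}=\frac23$.
\end{proof}

\paragraph{Avoiding probability zero sets} Step 1 conditions only on $\Omega$ and on sets $\{x,y\}$ where $y$ was sampled from $\mu$. The later steps are reached only if $\mu(x)>0$, and all their condition sets contain $x$. As in \cite{AFL25}, the result is therefore independent of the oracle's convention for sets of mass zero.

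\section{Assessment of the two coins}
\label{sec:coins}

In this section $\mu(x)>0$ and $0<\alpha\le1$.

\begin{lemma}[The identity]
\label{lem:identity}
$\mu(x)\,g(\alpha)=\alpha\,h(\alpha)$.
\end{lemma}
\begin{proof}
Fix $y\in\Omega$. The event $y\in A$ has probability $\alpha$, and conditioned on it, $A$ is distributed as the unconditioned $A\cup\{y\}$. Hence $G_\alpha$ shows heads with $z=y$ with probability $\alpha\E_A[\mu(y)/\mu(A\cup\{x,y\})]$. We sum this over $y$, and write $h(\alpha)$ directly from its definition:
\[
    g(\alpha)=\alpha\sum_{y\in\Omega}\E_A\left[\frac{\mu(y)}{\mu(A\cup\{x,y\})}\right],
    \qquad
    h(\alpha)=\sum_{y\in\Omega}\mu(y)\E_A\left[\frac{\mu(x)}{\mu(A\cup\{x,y\})}\right].\qedhere
\]
\end{proof}

\begin{lemma}[Bounds on the biases]
\label{lem:bounds}
For $\lambda=\alpha/\gamma$,
\[
    \frac{\lambda}{1+\lambda}\le g(\alpha)\le\lambda
    \qquad\text{and}\qquad
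    h(\alpha)\ge\frac{s}{1+\lambda}.
\]
\end{lemma}
\begin{proof}
Write $g=g(\alpha)$, $h=h(\alpha)$ and $p=\mu(x)$. Draw $A$ and $y\sim\mu$ independently, and let $a=\mu(A\setminus\{x\})$ and $b=\mu(\{y\}\setminus\{x\})$. Since $p(p+a+b)\le(p+a)(p+b)$,
\[
    \frac p{p+a}\cdot\frac p{p+b}\;\le\;\frac p{p+a+b}\;\le\;\frac p{\mu(A\cup\{x,y\})}\;\le\;\frac p{p+b}.
\]
The last two expressions have expectations $h$ and $s$. The expectation of $p/(p+a)$ is the probability that $G_\alpha$ draws $z=x$. This is at least $1-g$, because tails implies $z=x$. As $a$ and $b$ are independent, taking expectations gives
\[
    1-g\le h/s\le1.
\]
By Lemma~\ref{lem:identity}, $g=\lambda\cdot h/s$. Substituting this above yields $\frac1{1+\lambda}\le h/s\le1$, and multiplying by $\lambda$ gives the bounds on $g$.
\end{proof}

\section{The reference estimator}
\label{sec:reference}

\begin{algo}[$\Wait(\mu,c;x)$]\label{alg:wait}\leavevmode
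\begin{enumerate}[nosep]
    \item Toss $H_0$ until it shows heads, but at most $\ceil{9/c}$ times.
    \item If it showed heads, then return the number of tosses. Otherwise return \low.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma~\ref{lem:wait}]
The bias of $H_0$ is $s$, and $s\ge W_x/3$ by Observation~\ref{obs:s}.
\begin{enumerate}[label=(\alph*),nosep]
    \item If $\mu(x)=0$, then $s=0$.
    \item The probability of \low{} is at most $(1-c/3)^{9/c}\le e^{-3}<1/12$.
    \item Such an output requires heads in one of the first $\floor{1/(16s)}$ tosses. Apply the union bound.
    \item We have $T\le\ceil{9/c}\le10/c$, so $c\E[T]\le10$. Also, $s\E[T]$ is the expected number of heads, which is at most $1$, so $W_x\E[T]\le3$. Add the two inequalities.\qedhere
\end{enumerate}
\end{proof}

\section{Finding \texorpdfstring{$\alpha$}{alpha}}
\label{sec:search}

\begin{algo}[$\Search(\mu;x)$]\label{alg:search}\leavevmode
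\begin{enumerate}[nosep]
    \item Set $i\gets0$ and $j\gets\ceil{\log N}$.
    \item While $j-i>1$: let $k\gets\floor{(i+j)/2}$ and toss $G_{2^{-k}}$ once. On heads set $i\gets k$, and on tails set $j\gets k$.
    \item Return $\alpha=2^{-i}$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Each toss reduces $j-i$ to at most $\ceil{(j-i)/2}$, so there are at most $\ceil{\log\ceil{\log N}}=\ceil{\log\log N}$ tosses, each costing one sample.

No index is tried twice, so for the analysis we can toss $G_{2^{-k}}$ in advance, once for every $0<k<\ceil{\log N}$. Let $\lambda_k=2^{-k}/\gamma$. Call $k$ \emph{misleading} if $\lambda_k<1/32$ and its toss is heads, or if $\lambda_k>32$ and its toss is tails. By Lemma~\ref{lem:bounds}, heads has probability at most $\lambda_k$ and tails has probability at most $1/\lambda_k$. Summing two geometric series, the probability that a misleading index exists is at most
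\[
    \sum_{k:\lambda_k<1/32}\lambda_k+\sum_{k:\lambda_k>32}\frac1{\lambda_k}\le\frac2{32}+\frac2{32}=\frac18.
\]
Assume that there is none. The inequalities $\lambda_i\ge1/32$ and $\lambda_j\le32$ hold initially, since $1/N\le\gamma\le1$ (Observation~\ref{obs:s}), and every iteration preserves them. At the end $j=i+1$, so $\alpha/\gamma=\lambda_i=2\lambda_j$ lies in $[1/32,64]$.
\end{proof}

\section{Estimating \texorpdfstring{$\mu(x)$ using $\alpha$}{mu(x) using alpha}}
\label{sec:ratio}

\begin{algo}[$\Ratio(\mu,\eps;x,t,\alpha)$]\label{alg:ratio}\leavevmode
\begin{enumerate}[nosep]
    \item Let $m\gets\ceil{3\cdot10^5\cdot t/\eps^2}$.
    \item Toss each of $G_\alpha$ and $H_\alpha$ $m$ times. Let $X$ and $Y$ be the respective numbers of heads.
    \item Return $\alpha Y/X$ (or \low{} if $X=0$).
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
The cost is $3m=O(t/\eps^2)$ samples. If $\alpha/\gamma\in[1/32,64]$, then Lemma~\ref{lem:bounds} gives $g(\alpha)\ge1/33\ge s/65$ and $h(\alpha)\ge s/65$. If also $t\ge1/(16s)$, then each of the two biases $q$ satisfies $mq\ge3\cdot10^5/(16\cdot65\,\eps^2)\ge288/\eps^2$. By Chebyshev's inequality,
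\[
    \Pr\left[\Bin(m,q)\notin(1\pm\eps/3)mq\right]\le\frac9{\eps^2mq}\le\frac1{32}.
\]
Thus with probability at least $15/16$, both $X\in(1\pm\eps/3)\,m\,g(\alpha)$ and $Y\in(1\pm\eps/3)\,m\,h(\alpha)$. In this case $X>0$, and by Lemma~\ref{lem:identity},
\[
    \frac{\alpha Y/X}{\mu(x)}=\frac{Y/h(\alpha)}{X/g(\alpha)}\in\left[\frac{1-\eps/3}{1+\eps/3},\frac{1+\eps/3}{1-\eps/3}\right]\subseteq[1-\eps,1+\eps].\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{A lower bound for the second term}
\label{sec:lbnd}

Let $\KL(p\|p')=p\ln\frac p{p'}+(1-p)\ln\frac{1-p}{1-p'}$, and recall that $\KL(p\|p')\le\frac{(p-p')^2}{p'(1-p')}$. We use Wald's bound for sequential tests~\cite{Wal45}. Suppose that a procedure tosses a coin until it decides to stop, and accepts with probability at least $2/3$ if the bias is $p$ and at most $1/3$ if the bias is $p'$. Then its expected number of tosses under bias $p$ is at least $\KL(\frac23\|\frac13)/\KL(p\|p')$.

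\begin{theorem}
\label{th:lbnd}
Let $\eps\le1/4$ and $c\le w\le1/4$. Every algorithm for the $(\eps,c)$-estimation task draws $\Omega(1/(\eps^2w))$ samples in expectation on some input with $W_x=w$.
\end{theorem}
\begin{proof}
Let $x=1$ and $w'=(1+3\eps)w\le7/16$. Let $\mu$ and $\mu'$ be supported on $\{1,2\}$, with $\mu(1)=w$ and $\mu'(1)=w'$. Under $\mu$ we have $W_x=w$. Under both distributions the CDF of $x$ is at least $c$, and the intervals $(1\pm\eps)w$ and $(1\pm\eps)w'$ are disjoint. Hence the algorithm distinguishes between the two with probability at least $2/3$.

A condition set that contains both $1$ and $2$ yields a toss of a coin whose bias is $w$ or $w'$. Any other set yields the same answer distribution for both inputs. Since $\KL(w\|w')\le\frac{9\eps^2w^2}{w\cdot9/16}=16\eps^2w$, Wald's bound gives the claim.
\end{proof}

Take $w=c$, and combine this with the $\Omega(\log\log N)$ lower bound that \cite{AFL25} prove for the $(\frac19,\frac19)$-estimation task. It follows that for $\eps,c\le1/9$, the worst-case sample complexity of the $(\eps,c)$-estimation task is $\Theta(\log\log N+1/(\eps^2c))$.

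\end{document}
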